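\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\mathcal{O}_{\eps}}
\newcommand{\Um}{\operatorname{Um}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Specm}{\operatorname{MaxSpec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Serre's problem for quantum matrices and quantum groups at roots of unity}
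\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16D40, 16T20, 19A13}

\begin{document}

\begin{abstract}
We prove that finitely generated projective modules of rank at least two are free over the algebra of $m\times n$ quantum matrices at any root of unity of odd order at least $5$, and over quantum $\SL_n$ at any root of unity of odd order at least $3$. For an arbitrary simply connected semisimple group and a root of unity of good order, the same holds for stably free modules. In each case we show that the elementary group acts transitively on unimodular columns of length at least three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on Serre's problem and its quantum versions}

Let $\eps\in\C$ be a primitive root of unity of odd order $\ell\geq 3$. The algebra $\Oe(M_{m,n})$ of \textit{quantum matrices} has generators $x_{ij}$, for $1\leq i\leq m$ and $1\leq j\leq n$. Two generators in the same row or column satisfy $xy=\eps yx$, where $x$ is to the left of or above $y$. For $i<k$ and $j<l$ one imposes
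\begin{equation}\label{eq_relations}
x_{il}x_{kj}=x_{kj}x_{il},\qquad x_{ij}x_{kl}-x_{kl}x_{ij}=(\eps-\eps^{-1})\,x_{il}x_{kj}.
\end{equation}
For a connected, simply connected, semisimple complex group $G$, we write $\Oe(G)$ for the \textit{quantized coordinate ring} of De Concini and Lyubashenko \cite{DL}. These algebras are finite modules over central copies of $\mathcal{O}(M_{m,n})$ and $\mathcal{O}(G)$. Modules will be finitely generated left modules. The \textit{rank} of a projective module $P$ is $\dim(\C\otimes P)$, where the tensor product is taken along the augmentation.

Quillen and Suslin solved Serre's problem by showing that projective modules over a polynomial ring are free \cite{Quillen,Suslin76}. Over noncommutative analogues of polynomial rings this usually fails in rank one \cite{OS,Stafford}. What remains is the question in rank at least two, which Artamonov studied under the name of \textit{Serre's quantum problem}. He obtained positive answers for algebras with relations $x_ix_j=q_{ij}x_jx_i$, under hypotheses on the $q_{ij}$ \cite{Artamonov}. We consider the problem for the two families above.

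\begin{problem}\label{problem}
Is every projective module of rank at least two over $\Oe(M_{m,n})$, or over $\Oe(G)$, free?
\end{problem}

Since $\Oe(M_{m,n})$ is an iterated Ore extension of $\C$, its projective modules are stably free \cite[Chapter 12]{MR}. By Bass's stable range theorem \cite{Bass}, a stably free module over $\Oe(M_{m,n})$ is free if its rank exceeds $mn$, and one over $\Oe(G)$ is free if its rank exceeds $\dim G$. Stable range bounds for many other quantum algebras are collected in \cite{LG}. Brown, Gordon and Stafford used the commutative bound to show that $\Oe(G)$ is free over $\mathcal{O}(G)$ \cite{BGS}. We know of no earlier result for these two families with a bound independent of the dimension.

Such a bound cannot come from the stable rank, which is unbounded because the algebras surject onto commutative polynomial or Laurent polynomial rings in many variables. The proofs of Quillen and Suslin do not apply directly either. They rescale one variable by a central element, and this operation does not preserve \eqref{eq_relations}.

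\subsection{Main results}

A column $v\in R^r$ is \textit{unimodular} if its entries generate $R$ as a left ideal. Let $\Um_r(R)$ be the set of these columns, and let $\E_r(R)$ be the group generated by the elementary matrices.

\begin{theorem}\label{theorem_matrices}
Let $\ell\geq 5$ be odd, let $m,n\geq 1$, and put $R=\Oe(M_{m,n})$.
\begin{enumerate}
\item The group $\E_r(R)$ acts transitively on $\Um_r(R)$ for every $r\geq 3$.
\item Every projective $R$-module of rank at least two is free.
\end{enumerate}
\end{theorem}

The bound on the rank is sharp as soon as $mn\geq 2$ (Remark \ref{remark_sharp}).

Following \cite{BG}, we call $\ell$ \textit{good} for $G$ if it is odd and prime to the coefficients of the highest roots and to the symmetrizers of the Cartan matrix. Every odd $\ell\geq3$ is good for the classical groups.

\begin{theorem}\label{theorem_groups}
Let $\ell$ be good for $G$, and put $R=\Oe(G)$.
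\begin{enumerate}
\item The group $\E_r(R)$ acts transitively on $\Um_r(R)$ for every $r\geq 3$. Hence stably free $R$-modules of rank at least two are free.
\item If $G=\SL_n$, then every projective $R$-module of rank at least two is free.
\item For any $G$ and any projective $R$-module $P$, the sum of $\ell^{\dim G}$ copies of $P$ is free.
\end{enumerate}
\end{theorem}

The transitivity in $(1)$ is false for the commutative ring $\mathcal{O}(\SL_n)$ when $n\geq 3$ (Remark \ref{remark_classical}).

Thus Problem \ref{problem} has a positive answer for quantum matrices when $\ell\geq 5$, and for quantum $\SL_n$. For other groups we reduce it to the vanishing of the reduced group $\widetilde K_0(\Oe(G))$. We show that this group is killed by a power of $\ell$, but we do not prove that it is zero. We also do not treat quantum matrices at $\ell=3$, or parameters other than odd roots of unity.

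Both proofs compare the dimension $d$ of a simple module with the number of parameters on which it depends. Two general combinations of the entries of a unimodular column have a common null vector in such a module only in codimension $d+1$. So a family of simple modules with at most $d$ parameters causes no obstruction. We cut $R$ into strata on which there are at most $d$ parameters, apart from some polynomial or Laurent variables. This is possible because $d$ grows exponentially with the size of the stratum, while the number of remaining parameters grows polynomially. Suslin's method of monic polynomials then removes the extra variables, and the strata are glued back together.

Several ingredients are borrowed. The local-global principle and the use of monic polynomials are due to Quillen and Suslin \cite{Quillen,Suslin76,Suslin77}; see also \cite{Swan} for Laurent variables. The homotopy for graded rings is that of Swan and Weibel \cite{Lam}, and the induction over the faces of a simplicial complex follows Vorst \cite{Vorst}. The gain coming from $d$ is analogous to Vaserstein's formula for the stable rank of a matrix ring \cite{Vaserstein}. For $\Oe(G)$, the exponential growth of $d$ is a theorem of De Concini and Procesi \cite{DP}. For quantum matrices, the dimension formula conjectured in \cite{DKP} was proved for large $\ell$ by Panov \cite{Panov}. We need a lower bound valid for all odd $\ell$, and we prove one directly, using the derivations that arise from the deformation parameter as in \cite{DKP,DL}.

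\subsection{Plan of the paper}

Section \ref{sec_columns} contains the tools on unimodular columns, including the gluing statement. In Section \ref{sec_excess} we turn a bound on families of simple modules into transitivity. Section \ref{sec_simple} establishes this bound for quantum matrices. Theorem \ref{theorem_matrices} is proved in Section \ref{sec_matrices}, and Theorem \ref{theorem_groups} in Section \ref{sec_groups}. Appendix \ref{appendix} lists the notation.

\section{Unimodular columns}\label{sec_columns}

\subsection{Transitive pairs}

\begin{convention}
Throughout, $r\geq 3$. A $\C$-algebra $A$ is called \textbf{finite} if it is a finite module over a finitely generated central subalgebra $Z$. Such an algebra is noetherian. Each of its simple modules is finite dimensional and \textbf{lies over} a point of $\Specm Z$, its central character. If two ideals of $A$ annihilate the same simple modules, then each contains a power of the other.
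\end{convention}

We write $e_{ij}(a)$ for the elementary matrices, $\mathbf{e}_1$ for the first basis column, and $v\sim w$ when $v\in\E_r(A)w$.

\begin{definition}[Transitive pairs]
Let $I$ be an ideal of $A$. The \textbf{relative elementary group} $\E_r(A,I)$ is the normal subgroup of $\E_r(A)$ generated by the $e_{ij}(a)$ with $a\in I$. The pair $(A,I)$ is \textbf{transitive} if, for all $r\geq 3$, every $v\in\Um_r(A)$ with $v\equiv\mathbf{e}_1 \pmod I$ belongs to $\E_r(A,I)\mathbf{e}_1$.
\end{definition}

Elements of $\E_r(A,I)$ are congruent to the identity modulo $I$. If $A\to A'$ is onto and carries $I$ onto $I'$, then $\E_r(A,I)\to\E_r(A',I')$ is onto.

\begin{lemma}\label{lemma_basic}
\begin{enumerate}
\item If two of the entries of $v\in A^r$ generate $A$ as a left ideal, then $v\sim\mathbf{e}_1$.
\item If $A$ is augmented and $(A,A)$ is transitive, then stably free $A$-modules of rank at least two are free.
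\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$, use the two entries to change a third one into $1$. A column with an entry $1$ is equivalent to $\mathbf{e}_1$.

For $(2)$, suppose that $P\oplus A\cong A^r$ with $r\geq3$. Then $P$ is the kernel of a map $(a_i)\mapsto\sum a_iv_i$ with $v$ unimodular. Since $v\sim \mathbf{e}_1$, this kernel is free. The general case follows by cancelling one copy of $A$ at a time.
\end{proof}

\subsection{The local-global principle and monic entries}

The next lemma is Suslin's form of Quillen's patching argument \cite{Suslin77}. We recall the proof because our rings are not commutative.

\begin{lemma}\label{lemma_local}
Let $Z_0$ be a central subring of a ring $\Lambda$, and let $w\in\Lambda[y]^r$. If $w\sim w(0)$ over $\Lambda_{\mathfrak m}[y]$ for every maximal ideal $\mathfrak m$ of $Z_0$, then $w\sim w(0)$ over $\Lambda[y]$.
\end{lemma}

\begin{proof}
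Put $\Lambda'=\Lambda[x,y]$ and
$$\mathfrak b=\{b\in Z_0:\ w(x+by)\sim w(x)\text{ over }\Lambda'\}.$$
The substitutions $y\mapsto cy$ and $x\mapsto x+by$ show that $\mathfrak b$ is an ideal. If $1\in\mathfrak b$, we conclude by setting $x=0$. So we fix $\mathfrak m$ and show that $\mathfrak b\not\subset\mathfrak m$. Choose $f\notin \mathfrak m$ and $\gamma\in\E_r(\Lambda_f[y])$ with $w=\gamma w(0)$.

Let $H_M\subset\E_r(\Lambda'_f)$ be generated by the images of the $e_{ij}(f^Ma)$ with $a\in\Lambda'$. We claim that, given $g\in\E_r(\Lambda'_f)$ and $M$, we have $gH_{M'}g^{-1}\subset H_M$ for large $M'$. It suffices to treat $g=e_{pq}(c)$. If $(p,q)\neq(j,i)$, conjugation by $g$ multiplies $e_{ij}(f^{M'}a)$ by at most one elementary matrix, with entry $\pm f^{M'}ca$ or $\pm f^{M'}ac$. If $(p,q)=(j,i)$, choose $h\neq i,j$ and apply the previous case to the factors of
$$e_{ij}(f^{2k}a)=[e_{ih}(f^ka),e_{hj}(f^k)].$$
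This proves the claim.

The matrix $\alpha=\gamma(x+y)\gamma(x)^{-1}$ sends $w(x)$ to $w(x+y)$ and is the identity at $y=0$. Therefore it is a product of matrices $g\,e_{ij}(ya)\,g^{-1}$ with $g\in\E_r(\Lambda_f[x])$ and $a\in\Lambda'_f$. By the claim, $\alpha(x,f^Ny)$ lifts to some $\beta\in\E_r(\Lambda')$ for large $N$. After multiplying $\beta$ by $\beta(x,0)^{-1}$, we may assume that $\beta(x,0)=1$. Then $\beta w(x)-w(x+f^Ny)$ is divisible by $y$ and is killed by some power $f^{N'}$. It vanishes after the substitution $y\mapsto f^{N'}y$, so $f^{N+N'}\in\mathfrak b$.
\end{proof}

\begin{lemma}\label{lemma_monic}
Let $A=\bigoplus_{i\geq0}A_i$ be a graded algebra. Let $Z_0\subset A_0$ be a subalgebra and $U\in A$ an element, both central in $A$, such that $A$ is a finite $Z_0[U]$-module. Let $v\in\Um_r(A)$, and assume that $A/Av_3$ is a finite $Z_0$-module. Then $v$ is equivalent to its component $v^0$ of degree zero.
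\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, there is a monic polynomial $p$ over $Z_0$ with $p(U)\in Av_3$. Let $\mathfrak m$ be a maximal ideal of $Z_0$. The ring $A_{\mathfrak m}/(p(U))$ is finite over a local ring, hence semilocal. By Bass's lemma on semilocal rings \cite{Bass}, some element $v_1'=v_1+\sum_{i\geq2}a_iv_i$ is invertible in it. Then $v_1'$ and $v_3$ generate $A_{\mathfrak m}$ as a left ideal, so $v\sim\mathbf{e}_1$ over $A_{\mathfrak m}$.

Let $h:A\to A[y]$ be the homomorphism that sends $a\in A_i$ to $ay^i$, and put $w=h(v)$. Over each $A_{\mathfrak m}[y]$ we have $w\sim\mathbf{e}_1\sim w(0)$. By Lemma \ref{lemma_local}, $w\sim w(0)=v^0$ over $A[y]$. Now set $y=1$.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop_gluing}
Let $R$ be a finite algebra, with quotients $A_i=R/\mathfrak b_i$ and ideals $I_i\subset A_i$ for $1\leq i\leq p$. Assume the following.
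\begin{enumerate}
\item Every simple $R$-module factors through some $A_i$.
\item A simple $A_i$-module is killed by $I_i$ if and only if it factors through some $A_h$ with $h<i$.
\item The pair $(A_i,I_i^M)$ is transitive for all $i$ and all $M\geq 1$.
\end{enumerate}
Then $(R,R)$ is transitive.
\end{proposition}

\begin{proof}
We first note that a congruence $v\equiv\mathbf{e}_1$ modulo an ideal $\mathfrak a$ can be improved, by elementary operations, to a congruence modulo any power $\mathfrak a^N$. Indeed, $v_1$ is invertible modulo $\mathfrak a^N$, and elementary matrices lift.

Put $\mathfrak a_i=\mathfrak b_1\cap\dots\cap\mathfrak b_i$ and $\mathfrak a_0=R$. Let $v\in\Um_r(R)$ satisfy $v\equiv\mathbf{e}_1\pmod{\mathfrak a_{i-1}}$, and let $J$ be the image of $\mathfrak a_{i-1}$ in $A_i$. By $(2)$, the ideals $J$ and $I_i$ annihilate the same simple modules. So $J^N\subset I_i^M\subset J$ for suitable $M$ and $N$. We may assume that $v\equiv\mathbf{e}_1\pmod{\mathfrak a_{i-1}^N}$. By $(3)$, an element of $\E_r(A_i,J)$ takes the image of $v$ to $\mathbf{e}_1$. Any lift of it to $\E_r(R,\mathfrak a_{i-1})$ takes $v$ to a column congruent to $\mathbf{e}_1$ modulo $\mathfrak a_i$.

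By induction we reach a congruence modulo $\mathfrak a_p$. This ideal is nilpotent by $(1)$, so the first paragraph finishes the proof.
\end{proof}

\section{Algebras with small families of simple modules}\label{sec_excess}

\begin{definition}[Excess]
Let $A$ be finite over $Z$, let $I$ be an ideal of $A$, and let $s\geq0$. The pair $(A,I)$ has \textbf{excess at most $s$} if the following holds for every $d\geq 1$: the central characters of the $d$-dimensional simple $A$-modules not killed by $I$ form a subset of $\Specm Z$ of dimension at most $d+s$.
\end{definition}

This condition does not change when $I$ is replaced by one of its powers. For a finite simplicial complex $\Delta$, let $\C[\Delta]$ be its Stanley--Reisner ring. It has one generator $t_i$ for each vertex, and a monomial vanishes when its support is not a face.

\begin{theorem}\label{theorem_criterion}
\begin{enumerate}
\item Let $A$ be finite over $Z$ and graded by a lattice, with $Z$ and $I$ graded. Suppose that $Z$ contains homogeneous units $T_1,\dots,T_s$ with linearly independent degrees. If $(A,I)$ has excess at most $s$, then it is transitive.
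\item Let $B$ be finite, and let $(B,I)$ have excess at most $0$. Then $(B\otimes\C[\Delta],\,I\otimes\C[\Delta])$ is transitive for every finite simplicial complex $\Delta$.
\end{enumerate}
\end{theorem}

\subsection{General position}

\begin{lemma}\label{lemma_general}
Let $(A,I)$ have excess at most $s$, and let $v\in\Um_r(A)$ satisfy $v\equiv\mathbf{e}_1\pmod I$. There is a column $v'\sim v$ such that the support of $A/(Av_1'+Av_2')$ in $\Specm Z$ has dimension less than $s$. For $s=0$ this means that the support is empty.
\end{lemma}

\begin{proof}
Choose a finite dimensional subspace $W\subset A$ that generates $A$ over $Z$. It maps onto $\End(V)$ for every simple module $V$, so the dimensions of the simple modules are bounded. For $f=(f_{ij})\in\mathcal F=W^{2(r-2)}$, put
$$v_i^f=v_i+\sum_{j\geq3}f_{ij}v_j\qquad(i=1,2).$$

Fix $d$, and let $\mathcal R$ be the variety of surjective homomorphisms $\rho:A\to\Mat_d(\C)$ with $\rho(I)\neq0$. The fibers of $\mathcal R\to\Specm Z$ are finite unions of free $\PGL_d$-orbits. Hence $\dim\mathcal R\leq(d+s)+(d^2-1)$. Consider
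$$\mathcal I=\{(\rho,[u],f)\in\mathcal R\times\mathbb P^{d-1}\times\mathcal F:\ \rho(v_1^f)u=\rho(v_2^f)u=0\}.$$
At a point of $\mathcal I$ we have $\rho(v_j)u\neq0$ for some $j\geq3$, because $v$ is unimodular. For such a pair $(\rho,[u])$, the two equations define an affine subspace of $\mathcal F$ of codimension $2d$. Therefore
$$\dim\mathcal I\leq(d+s+d^2-1)+(d-1)+\dim\mathcal F-2d=\dim\mathcal F+s+d^2-2 .$$
For general $f$, the fiber $\mathcal I_f$ has dimension at most $s+d^2-2$. It is stable under $\PGL_d$, which acts freely and preserves central characters. So its image in $\Specm Z$ has dimension at most $s-1$.

Take $f$ general for all $d$ at once, and let $v'=(v_1^f,v_2^f,v_3,\dots,v_r)$. Over each point of its support, the module $A/(Av_1'+Av_2')$ has a simple quotient $V$. The image of $1$ in $V$ is a nonzero vector killed by $v_1'$ and $v_2'$. Since $v'_1\equiv1\pmod I$, the ideal $I$ does not kill $V$. So the support is contained in the union of the images of the $\mathcal I_f$.
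\end{proof}

\subsection{Removing Laurent and polynomial variables}

\begin{lemma}\label{lemma_laurent}
In the setting of Theorem \ref{theorem_criterion}$(1)$, every $v\in\Um_r(A)$ with $v\equiv\mathbf{e}_1\pmod I$ satisfies $v\sim\mathbf{e}_1$.
\end{lemma}

\begin{proof}
Replace $v$ by the column given by Lemma \ref{lemma_general}. The support of $A/(Av_1+Av_2)$ has dimension less than $s$, so a nonzero Laurent polynomial in $T_1,\dots,T_s$ vanishes on it. A power $F$ of this polynomial belongs to $Av_1+Av_2$. If $F$ is a monomial, Lemma \ref{lemma_basic} applies.

Otherwise, choose a homomorphism from the grading lattice to $\Z$ that separates the degrees of the monomials of $F$, and regard $A$ as $\Z$-graded. After multiplying $F$ by a central unit, its lowest component is $1$ and its highest component is a central unit $U$ of degree $e>0$. Put $A_+=\bigoplus_{i\geq0}A_i$. Each $A_i$ is a finite module over the degree zero part $Z_0$ of $Z$. Thus $A_+$ is finite over $Z_0[U]$.

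If $g\in1+A_{>0}$ and $a$ is homogeneous, then $a-ag$ has only components of degree greater than that of $a$. So every element of $A$ is congruent modulo $Ag$ to an element of $A_{>0}$. Taking $g=F$, we use $v_1$ and $v_2$ to arrange that $v_3\in1+A_{>0}$. Adding $U^MF$ to $v_3$ for large $M$, we also arrange that its highest component is $U^{M+1}$. Taking $g=v_3$, we then move all the other entries into $A_+$.

The new column is unimodular over $A_+$. Indeed, the left ideal of $A_+$ generated by its entries contains some power $U^N$. It therefore contains every element whose components have degree at least $Ne$, and in particular it contains $(1-v_3)^{Ne}$. It also contains $1-(1-v_3)^{Ne}$.

Finally, $A_+/A_+v_3$ is spanned by the elements of degree less than $(M+1)e$, so it is finite over $Z_0$. By Lemma \ref{lemma_monic}, $v\sim v^0$. The third entry of $v^0$ is $1$, so $v\sim\mathbf{e}_1$.
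\end{proof}

\begin{lemma}\label{lemma_polynomial}
Let $(B,I)$ have excess at most $0$, and put $A=B[t_1,\dots,t_s]$. Every $v\in\Um_r(A)$ with $v\equiv\mathbf{e}_1\pmod{IA}$ satisfies $v\sim\mathbf{e}_1$.
\end{lemma}

\begin{proof}
We use induction on $s$. The pair $(A,IA)$ has excess at most $s$. As in the previous proof, there is a column $v'\sim v$ such that $Av_1'+Av_2'$ contains a nonzero $F\in\C[t_1,\dots,t_s]$. If $F$ is constant, as it is when $s=0$, we are done.

Otherwise, after a linear change of variables and a rescaling, $F$ is monic in $t_s$. Adding $t_s^MF$ to $v_3'$ for large $M$ makes $v'_3$ monic in $t_s$. Apply Lemma \ref{lemma_monic} to the grading by the degree in $t_s$, with $U=t_s$. It gives
$$v\sim v'\sim v'|_{t_s=0}\sim v|_{t_s=0}.$$
The last column is congruent to $\mathbf{e}_1$ modulo $I$, so the induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_criterion}]
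We first pass from the last two lemmas to relative statements. Given $(A,I)$, put
$$\widetilde A=\{(a,a')\in A\times A:\ a-a'\in I\},\qquad \widetilde I=0\times I.$$
The algebra $\widetilde A$ is finite over the diagonal copy of $Z$. A simple $\widetilde A$-module that is not killed by $\widetilde I$ is killed by $I\times0$, so it comes from the second factor. Hence $(\widetilde A,\widetilde I)$ satisfies the same bound on the excess as $(A,I)$. The construction preserves gradings and commutes with adjoining polynomial variables.

If $v\equiv\mathbf{e}_1\pmod I$ is unimodular, then $(\mathbf{e}_1,v)$ is unimodular over $\widetilde A$ and congruent to $\mathbf{e}_1$ modulo $\widetilde I$. In the setting of either lemma, we obtain $(\gamma_0,\gamma_1)\in\E_r(\widetilde A)$ with $\gamma_0\mathbf{e}_1=\mathbf{e}_1$ and $\gamma_1v=\mathbf{e}_1$. The matrices $\gamma_0$ and $\gamma_1$ are products of elementary matrices with congruent entries. So $\gamma_0^{-1}\gamma_1$ belongs to $\E_r(A,I)$, and it takes $v$ to $\mathbf{e}_1$. This proves $(1)$, and it proves $(2)$ when $\Delta$ is a simplex.

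For general $\Delta$, let $A=B\otimes\C[\Delta]$. Each face $\sigma$ gives a subalgebra $B[t_\sigma]=B[t_i:i\in\sigma]$ and a retraction $\pi_\sigma:A\to B[t_\sigma]$. The kernels of the $\pi_\sigma$ have zero intersection. List the faces, including the empty one, in order of increasing size. Let $v\equiv\mathbf{e}_1\pmod {IA}$ be unimodular, and suppose that $\pi_\tau v=\mathbf{e}_1$ for every face $\tau$ before $\sigma$.

By the simplex case, some $\eta\in\E_r(B[t_\sigma],I[t_\sigma])$ takes $\pi_\sigma v$ to $\mathbf{e}_1$. For $i\in\sigma$, the matrix $\eta|_{t_i=0}$ fixes $\mathbf{e}_1$. Replace $\eta$ by $(\eta|_{t_i=0})^{-1}\eta$, for each $i\in\sigma$ in turn. We still have $\eta\,\pi_\sigma v=\mathbf{e}_1$, and now $\eta|_{t_i=0}=1$ for all $i\in\sigma$. No earlier face $\tau$ contains $\sigma$, so $\pi_\tau\eta=1$ for these faces. Thus $\pi_\tau(\eta v)=\mathbf{e}_1$ for all $\tau$ up to and including $\sigma$. Induction on the faces proves $(2)$.
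\end{proof}

\section{Simple modules over quantum matrices}\label{sec_simple}

In this section and the next, $R=\Oe(M_{m,n})$. We index the generators by \textbf{positions} $e=(i,j)$. The elements $X_e=x_e^\ell$ are central, and they generate a polynomial ring $Z$ over which $R$ is finite \cite[Chapter 7]{PW}. So central characters are complex $m\times n$ matrices $\xi$. We write $S(\xi)$ for the set of positions of the nonzero entries of $\xi$.

\begin{definition}[Shapes]
\begin{enumerate}
\item Write $(k,j)\preceq(i,l)$ if $k\geq i$ and $j\leq l$. Two distinct positions are \textbf{linked} if they are comparable for this order. Otherwise, one of them lies strictly to the north-west of the other.
\item An element of a set $S$ of positions is \textbf{isolated} if it is linked to no element of $S$.
\item A \textbf{shape} is a set $\theta$ of positions, possibly empty, that is convex for $\preceq$ and has no isolated element. Its \textbf{corners} are its minimal and maximal elements.
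\item For a shape $\theta$, put $B_\theta=R/(x_e:e\notin\theta)$. Let $I_\theta\subset B_\theta$ be the ideal generated by the product of the $X_e$ over the corners $e$ of $\theta$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{theorem_excess}
If $\ell\geq5$, then $(B_\theta,I_\theta)$ has excess at most $0$ for every shape $\theta$.
\end{theorem}

\subsection{Vanishing of generators}

\begin{lemma}\label{lemma_vanishing}
Let $V$ be a simple $R$-module over $\xi$, and let $e$ be a position. If $S(\xi)$ contains no $f\succeq e$, or no $f\preceq e$, then $x_e$ acts on $V$ by zero.
\end{lemma}

\begin{proof}
The two cases are symmetric, so assume the first. If the conclusion fails, choose a maximal $f\succeq e$ such that $x_f$ acts nontrivially. Whenever $f$ is $(i,j)$ or $(k,l)$ in \eqref{eq_relations}, we have $(i,l)\succ f$, so the right side of the commutator relation acts by zero. Hence, on $V$, the operator $x_f$ commutes with every generator up to a nonzero scalar. Its kernel is a proper submodule, so $x_f$ is invertible. This contradicts $x_f^\ell=0$ on $V$.
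\end{proof}

\subsection{Supports of general central characters}

Replace $\eps$ by a variable $q$ in the defining relations. This gives an algebra $R_q$ that is free over $\C[q^{\pm1}]$ and specializes to $R$. Since $x_e^\ell$ is central modulo $q-\eps$, the derivation $(q-\eps)^{-1}[x_e^\ell,-]$ of $R_q$ is well defined. It induces a derivation $D_e$ of $R$, and $D_e(X_f)=-D_f(X_e)$.

\begin{lemma}\label{lemma_bracket}
If $e$ and $f$ are equal or linked, then $D_e(X_f)\in\C X_eX_f$. If $i<k$ and $j<l$, then $D_{ij}(X_{kl})$ is a nonzero scalar multiple of $X_{il}X_{kj}$. In particular, every $D_e$ preserves $Z$.
\end{lemma}

\begin{proof}
If $xy=qyx$, then $x^\ell y^\ell=q^{\ell^2}y^\ell x^\ell$. So the derivation attached to $x$ sends $y^\ell$ to $\kappa x^\ell y^\ell$, where $\kappa=\ell^2\eps^{-1}\neq 0$. The remaining linked pairs commute in $R_q$. This proves the first assertion.

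Put $a=x_{ij}$, $b=x_{il}$, $c=x_{kj}$ and $d=x_{kl}$. The element $\delta=ad-qbc$ commutes with $a,b,c,d$ in $R_q$, so $D_{ij}(\delta)=0$. In $R$ we have
$$a^\ell d^\ell=\prod_{h=0}^{\ell-1}(\delta+\eps^{2h+1}bc)=\delta^\ell+b^\ell c^\ell .$$
Applying $D_{ij}$ gives $a^\ell D_{ij}(d^\ell)=2\kappa\, a^\ell b^\ell c^\ell$. Since $R$ is a domain, we may cancel $a^\ell$.
\end{proof}

Let $Y_d$ be the set of matrices over which there is a simple $R$-module of dimension at most $d$. Let $M_\theta$ be the space of matrices with support in $\theta$.

\begin{lemma}\label{lemma_support}
The set $Y_d$ is closed. If $\xi$ is a general point of an irreducible component of $Y_d\cap M_\theta$, then $S=S(\xi)$ has the following property:
\begin{equation}\label{eq_closure}
i<k,\quad j<l,\quad (i,l)\in S,\quad (k,j)\in S\quad\Longrightarrow\quad(i,j)\in S .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathfrak J\subset R$ be the ideal generated by the values of the standard polynomial of degree $2d$. By the Amitsur--Levitzki theorem \cite[Chapter 13]{MR}, it kills exactly the simple modules of dimension at most $d$. So $Y_d$ is the zero set of $\mathfrak J\cap Z$. The standard polynomial is multilinear, so $\mathfrak J$ is stable under all derivations of $R$. Hence $\mathfrak J\cap Z$ is stable under the $D_e$.

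The ideal $(X_e:e\notin\theta)$ of $Z$ is also stable under these derivations. This follows from Lemma \ref{lemma_bracket} and the convexity of $\theta$: if $(i,j)$ or $(k,l)$ is outside $\theta$, then so is $(i,l)$ or $(k,j)$.

In a commutative noetherian $\C$-algebra, the minimal primes over an ideal stable under a derivation are again stable \cite{Seidenberg}. So the ideal $\mathfrak p$ of the given component is stable under all the $D_e$. If $X_{ij}\in\mathfrak p$, then $X_{il}X_{kj}\in\mathfrak p$ by Lemma \ref{lemma_bracket}. For general $\xi$ we have $S=\{e:X_e\notin\mathfrak p\}$, and \eqref{eq_closure} follows.
\end{proof}

\subsection{A lower bound for the dimension}

We regard a set $S$ of positions as a bipartite graph. Its vertices are the rows and columns that meet $S$, and its edges are the elements of $S$.

\begin{lemma}\label{lemma_dimension}
Suppose that $S=S(\xi)$ satisfies \eqref{eq_closure}. Let the connected components of $S$ have $a_h$ rows and $b_h$ columns, and put $k_h=\lfloor(a_h+b_h-1)/2\rfloor$. Then every simple $R$-module $V$ over $\xi$ has dimension at least $\ell^{\sum k_h}$.
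\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of elements of $S$ that are highest in their column or leftmost in their row. The operators $x_e$ with $e\in\Gamma$ are invertible on $V$.

\smallskip
\textit{Step 1: two of these operators commute unless they share a row or a column.} By \eqref{eq_relations}, we need only consider $(i,j),(k,l)\in\Gamma$ with $i<k$ and $j<l$. Suppose that $(k,l)$ is highest in its column. If $S$ contained some $(i',l')\succeq(i,l)$, then it would contain $(i',l)$ by \eqref{eq_closure}, which is impossible. So $x_{il}$ acts by zero, by Lemma \ref{lemma_vanishing}. In the same way, $x_{kj}$ acts by zero if $(k,l)$ is leftmost in its row. In both cases $x_{ij}$ and $x_{kl}$ commute on $V$.

\smallskip
\textit{Step 2: the graphs $\Gamma$ and $S$ have the same components.} If $(k,l)\in S\setminus\Gamma$, then $S$ contains positions $(i,l)$ and $(k,j)$ with $i<k$ and $j<l$. It also contains $(i,j)$, by \eqref{eq_closure}. These three edges join row $k$ to column $l$. By induction on $k+l$, the two ends of every edge of $S$ are joined in $\Gamma$.

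\smallskip
\textit{Step 3: a unimodular commutation matrix.} In the $h$-th component, choose a spanning tree contained in $\Gamma$. If it has an odd number of edges, remove a terminal edge. We obtain a forest whose trees have $2k_h$ edges. By Step 1, for edges $e,f$ of this forest we have $x_ex_f=\eps^{\mu_{ef}}x_fx_e$ on $V$. Here $\mu$ is alternating, $\mu_{ef}=1$ if $e$ precedes $f$ in a common row or column, and $\mu_{ef}=0$ if they have no common vertex.

We claim that the Pfaffian of $\mu$ is $\pm1$. A nonzero term in its expansion groups the edges into adjacent pairs. It therefore assigns each edge to one of its ends, in such a way that every vertex receives an even number of edges. A tree with an even number of edges has exactly one such assignment. Indeed, the choices are forced as one moves from the leaves to a root, and the parity at the root is then automatic. So the Pfaffian is, up to sign, a product of Pfaffians indexed by the vertices. Each factor is the Pfaffian of an alternating matrix with all entries $1$ above the diagonal, and this equals $1$.

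\smallskip
\textit{Step 4: conclusion.} Put $k=\sum k_h$. A unimodular alternating form over $\Z$ has a symplectic basis. So there are Laurent monomials $u_1,\dots,u_k,w_1,\dots,w_k$ in our operators such that the $u_i$ commute and $u_iw_j=\eps^{\delta_{ij}}w_ju_i$. The joint spectrum of the $u_i$ is stable under multiplying any one coordinate by $\eps$. Hence it has at least $\ell^k$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_excess}]
Let $Y$ be a component of $Y_d\cap M_\theta$ on which no corner coordinate vanishes identically. It suffices to show that $\dim Y\leq d$. Let $\xi\in Y$ be general and put $S=S(\xi)$. Then $\dim Y\leq|S|$, and $S$ contains the corners of $\theta$.

Every element of $\theta$ is linked to a corner, so $S$ has no isolated element. It follows that no component of the graph $S$ is a single edge. Indeed, such an edge would be linked to an element of $S$ in another row and another column. Then \eqref{eq_closure} would give a second element of $S$ in its row or in its column.

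Thus $k_h\geq1$ for all $h$, in the notation of Lemma \ref{lemma_dimension}. Since $a_h+b_h\leq2k_h+2$, we obtain
$$|S|\leq\sum_ha_hb_h\leq\sum_h(k_h+1)^2\leq\prod_h4^{k_h}\leq\ell^{\sum k_h}\leq d .$$
The last inequality is Lemma \ref{lemma_dimension}, which applies by Lemma \ref{lemma_support}.
\end{proof}

\section{Projective modules over quantum matrices}\label{sec_matrices}

\begin{definition}[Strata]
\begin{enumerate}
\item For a shape $\theta$, let $\Theta$ be the set of positions outside $\theta$ that are linked to no element of $\theta$. Let $\Delta_\theta$ be the simplicial complex whose faces are the antichains of $\Theta$. Put
$$A_\theta=B_\theta\otimes\C[\Delta_\theta],\qquad J_\theta=I_\theta\otimes\C[\Delta_\theta].$$
\item The \textbf{shape of a matrix} $\xi$ is the convex hull $\theta(\xi)$, for $\preceq$, of the set of non-isolated elements of $S(\xi)$.
\end{enumerate}
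\end{definition}

There is a surjective homomorphism $R\to A_\theta$. It sends $x_e$ to $x_e\otimes1$ for $e\in\theta$, to $1\otimes t_e$ for $e\in\Theta$, and to zero otherwise. To check the relations, note that two linked positions never lie one in $\theta$ and one in $\Theta$, and that $t_et_f=0$ when $e$ and $f$ are linked. Note also that in \eqref{eq_relations} each of $(i,l)$ and $(k,j)$ is linked to the other three positions.

\begin{lemma}\label{lemma_strata}
Let $V$ be a simple $R$-module over $\xi$.
\begin{enumerate}
\item The module $V$ factors through $A_{\theta(\xi)}$.
\item If $V$ factors through $A_\theta$, then $\theta(\xi)\subset\theta$. Equality holds if and only if $J_\theta$ does not kill $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ Put $\theta=\theta(\xi)$, and let $E$ be the set of isolated elements of $S(\xi)$. It is an antichain contained in $\Theta$. A position that lies between two elements of $S(\xi)$, possibly equal, belongs to $\theta\cup E$. By Lemma \ref{lemma_vanishing}, the generators outside $\theta\cup E$ act by zero.

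In particular, for $e\in E$, all the generators linked to $e$ act by zero. So $x_e$ commutes on $V$ with every generator, and it acts by a scalar. The operators $x_f$ with $f\in\theta$ satisfy the relations of $B_\theta$, because no element of $E$ is linked to $\theta$. Thus $V$ is a module over the quotient $B_\theta[t_e:e\in E]$ of $A_\theta$.

$(2)$ The set $S(\xi)$ is contained in the union of $\theta$ and an antichain of $\Theta$. Its elements in $\Theta$ are isolated, so $\theta(\xi)\subset\theta$. If a corner $e$ of $\theta$ is not in $S(\xi)$, then $\theta(\xi)$ is contained in the convex set $\theta\setminus\{e\}$. If all the corners are in $S(\xi)$, then none of them is isolated, and their convex hull is $\theta$. This second case occurs exactly when $J_\theta$ does not kill $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_matrices}]
List the shapes in order of increasing cardinality. We apply Proposition \ref{prop_gluing} to the pairs $(A_\theta,J_\theta)$.

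Its first hypothesis is Lemma \ref{lemma_strata}$(1)$. For the second, let $V$ be a simple $A_\theta$-module over $\xi$. If $J_\theta$ kills $V$, then $\theta(\xi)$ comes before $\theta$, and $V$ factors through $A_{\theta(\xi)}$. Conversely, if $V$ factors through an earlier $A_{\theta'}$, then $\theta(\xi)\subset\theta'$. So $\theta(\xi)\neq\theta$, and $J_\theta$ kills $V$. The third hypothesis follows from Theorems \ref{theorem_excess} and \ref{theorem_criterion}$(2)$.

This proves $(1)$. Since projective $R$-modules are stably free, $(2)$ follows from Lemma \ref{lemma_basic}.
\end{proof}

\begin{remark}\label{remark_sharp}
If $mn\geq2$, then $R$ has a non-free projective module of rank one, of the kind constructed in \cite{Stafford}. The algebra $R$ retracts onto a quantum plane $A=\C\langle x,y\rangle/(xy-\eps yx)$, so it suffices to treat $A$.

The column $(x-1,y-1)$ is unimodular. Its kernel is isomorphic to the annihilator $K$ of the class of $x-1$ in $A/A(y-1)\cong\C[x]$, and this class is a generator. The classes of $1$ and $x$ are eigenvectors of $y$ with different eigenvalues. So $K$ contains a quadratic polynomial in $y$, and no nonzero polynomial in $y$ of lower degree. If $K=Af$, then comparing degrees in $x$ shows that $f$ is this quadratic polynomial, up to a scalar. But then $A/K$ has rank two over $\C[x]$, whereas $A/K\cong\C[x]$.
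\end{remark}

\section{Projective modules over quantized coordinate rings}\label{sec_groups}

\subsection{Simple modules and double Bruhat cells}

Let $R=\Oe(G)$, with $\ell$ good for $G$. Fix opposite Borel subgroups $B^\pm$ with common torus $T$. Let $\Pi$ be the set of simple roots, $W$ the Weyl group, and $\Lambda$ the weight lattice, with fundamental weights $\varpi_j$.

The Hopf algebra $R$ contains $Z=\mathcal{O}(G)$ as a central Hopf subalgebra, and it is a projective $Z$-module of rank $\ell^{\dim G}$ \cite[Theorems 6.4 and 7.2]{DL}. Restriction to the torus is a Hopf algebra map $R\to\C[\Lambda]$. The resulting coaction $R\to R\otimes\C[\Lambda]$ grades $R$ by $\Lambda$. A function in $Z$ of weight $\lambda$ for right translation by $T$ has degree $\ell\lambda$.

Write $|w|$ for the length of $w\in W$, and $\rho(w)$ for the rank of $w-1$ on $\Lambda$. The group $G$ is the disjoint union of the double Bruhat cells
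$$G^{u,v}=B^+uB^+\cap B^-vB^-,\qquad \dim G^{u,v}=|u|+|v|+|\Pi|,$$
see \cite[Theorem 1.1]{FZ}.

\begin{theorem}[{\cite{DP}; see \cite[Theorem 2.3]{BG}}]\label{theorem_DP}
Over each $g\in G^{u,v}$ there are exactly $\ell^{|\Pi|-\rho(v^{-1}u)}$ simple $R$-modules. All of them have dimension $\ell^k$, where $2k=|u|+|v|+\rho(v^{-1}u)$.
\end{theorem}

\begin{definition}[Levi strata]
For $J\subset\Pi$, let $L_J$ be the standard Levi subgroup. Let $A_J$ be the quotient of $R$ by the ideal generated by the functions in $Z$ that vanish on $L_J$. Let $I_J\subset A_J$ be generated by the functions in $Z$ that vanish on every $L_K$ with $K\subsetneq J$. In particular $I_\emptyset=A_\emptyset$.
\end{definition}

\begin{lemma}\label{lemma_levi}
The pair $(A_J,I_J)$ has excess at most $|\Pi|-|J|$.
\end{lemma}

\begin{proof}
The group $L_J$ is the union of the cells $G^{u,v}$ with $u,v$ in the parabolic subgroup $W_J$. A simple $A_J$-module that is not killed by $I_J$ lies over such a cell, and every simple reflection in $J$ occurs in $u$ or in $v$. Thus $|J|\leq|u|+|v|\leq2k$, with $k$ as in Theorem \ref{theorem_DP}. We must show that
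$$|u|+|v|+|J|\leq\ell^k .$$
The left side is at most $4k$, and $4k\leq3^k$ for $k\neq1$. Let $k=1$. If $|u|+|v|\leq1$, the left side is at most $2$. Otherwise $\rho(v^{-1}u)=0$, so $u=v$ is a simple reflection and the left side equals $3$.
\end{proof}

\subsection{The Grothendieck group}

\begin{lemma}\label{lemma_K0}
Let $P$ be a projective $R$-module. The sum of $\ell^{\dim G}$ copies of $P$ is stably free. If $G=\SL_n$, then $P$ is stably free.
\end{lemma}

\begin{proof}
Put $\overline R=R/\mathfrak m_1R$, where $\mathfrak m_1\subset Z$ is the ideal of the identity. The map
$$R\otimes_ZR\longrightarrow R\otimes\overline R,\qquad x\otimes y\longmapsto\sum xy_{(1)}\otimes\overline{y_{(2)}},$$
is bijective, with inverse $x\otimes\overline y\mapsto\sum xS(y_{(1)})\otimes y_{(2)}$, where $S$ is the antipode. It is an isomorphism of bimodules if $R$ acts on the target through the first factor on the left, and diagonally on the right.

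By Theorem \ref{theorem_DP}, the simple $\overline R$-modules are the $\ell^{|\Pi|}$ characters of $R$ given by the elements $t\in T$ with $t^\ell=1$. So a composition series of the right module $\overline R$ gives a filtration of the bimodule $R\otimes_ZR$ with $\ell^{\dim G}$ subquotients. Each subquotient is $R$ with its right action twisted by an automorphism $\tau_t$, obtained by evaluating the coaction $R\to R\otimes\C[\Lambda]$ at $t$. Tensoring with $P$, we see that the class of $R\otimes_ZP$ in $K_0(R)$ is a sum of $\ell^{\dim G}$ classes of the form $(\tau_t)_*[P]$.

The noetherian ring $R$ has finite global dimension \cite{BrownGoodearl}. Hence the inclusion $R\subset R\otimes\C[\Lambda]$ induces an isomorphism on $K_0$ \cite[Chapter 12]{MR}. It follows that $(\tau_t)_*$ does not depend on $t$, so it is the identity. Therefore $[R\otimes_ZP]=\ell^{\dim G}[P]$. On the other hand, $P$ is projective over $Z$, and $K_0(Z)=\Z$ by Marlin's theorem \cite{Marlin}, as used in \cite{BGS}. So $R\otimes_ZP$ is stably free. This proves the first assertion.

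For the second, $\Oe(\GL_n)$ is a central localization of $\Oe(M_{n,n})$, which is noetherian of finite global dimension and has $K_0=\Z$. So projective $\Oe(\GL_n)$-modules are stably free. By \cite{LS}, $\Oe(\GL_n)\cong\Oe(\SL_n)[z^{\pm1}]$. Thus $P[z^{\pm1}]$ is stably free, and setting $z=1$ shows that $P$ is too.
\end{proof}

\subsection{Proof of Theorem \ref{theorem_groups}}

\begin{proof}
List the subsets $J\subset\Pi$ in order of increasing cardinality. We apply Proposition \ref{prop_gluing} to the pairs $(A_J,I_J)$. A simple $R$-module factors through $A_J$ exactly when its central character lies in $L_J$. Since $L_\Pi=G$ and $L_J\cap L_K=L_{J\cap K}$, the first two hypotheses hold.

The Levi subgroups are stable under translation by $T$, so $A_J$ and $I_J$ are graded by $\Lambda$. For $j\notin J$, the weight $\varpi_j$ extends to a character of $L_J$. This character is a central unit of $A_J$, homogeneous of degree $\ell\varpi_j$. We thus have $|\Pi|-|J|$ such units with independent degrees. By Lemma \ref{lemma_levi} and Theorem \ref{theorem_criterion}$(1)$, all the pairs $(A_J,I_J^M)$ are transitive. Hence $(R,R)$ is transitive.

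Together with Lemma \ref{lemma_basic}, this gives $(1)$. Assertions $(2)$ and $(3)$ follow from $(1)$ and Lemma \ref{lemma_K0}.
\end{proof}

\begin{remark}\label{remark_classical}
Let $n\geq3$. The first column of the generic matrix is unimodular both over $\mathcal{O}(\SL_n)$ and over $\Oe(\SL_n)$. Over $\Oe(\SL_n)$ it is equivalent to $\mathbf{e}_1$, by Theorem \ref{theorem_groups}. Over $\mathcal{O}(\SL_n)$ it is not. Indeed, elementary matrices are homotopic to the identity, whereas the projection $\SL_n(\C)\to\C^n\setminus\{0\}$ is nonzero on cohomology in degree $2n-1$.
\end{remark}

\appendix
\section{Glossary}\label{appendix}

\par\underline{\textbf{Columns and pairs}}
\par $\bullet$ $\Um_r(A)$ is the set of columns of length $r\geq 3$ whose entries generate $A$ as a left ideal. The relation $\sim$ is equivalence under $\E_r(A)$.
\par $\bullet$ $(A,I)$ is \textbf{transitive} if $\E_r(A,I)$ takes to $\mathbf{e}_1$ every unimodular column congruent to $\mathbf{e}_1$ modulo $I$.
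\par $\bullet$ $(A,I)$ has \textbf{excess at most $s$} if its $d$-dimensional simple modules not killed by $I$ depend on at most $d+s$ parameters.

\medskip
\par\underline{\textbf{Quantum matrices}}
\par $\bullet$ $X_e=x_e^\ell$ is the central element at the position $e$, and $S(\xi)$ is the support of the matrix $\xi$.
\par $\bullet$ Two positions are \textbf{linked} if one lies weakly to the south-west of the other. A \textbf{shape} is a convex set of positions, each of which is linked to another.
\par $\bullet$ $B_\theta$ is the quotient of $\Oe(M_{m,n})$ supported on the shape $\theta$, and $A_\theta=B_\theta\otimes\C[\Delta_\theta]$.

\medskip
\par\underline{\textbf{Quantum groups}}
\par $\bullet$ $G^{u,v}$ is a double Bruhat cell, $L_J$ is a standard Levi subgroup, and $A_J$ is the restriction of $\Oe(G)$ to $L_J$.

\end{document}
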